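# Continuous Submodular Minimization from Comparisons in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the minimization of a submodular function $f\colon[0,1]^n\to\mathbb R$ through an oracle that only says which of two points is better. The known polynomial-time methods add and subtract function values, which comparisons do not determine. Our main result is a deterministic algorithm that finds an $\varepsilon$-optimal point of any $L$-Lipschitz submodular function in time $\mathrm{poly}(n,L/\varepsilon)$. It needs no convexity, smoothness or symmetry, and it tolerates noisy answers. Polynomial dependence on both parameters is necessary. We also minimize any integer-valued submodular set function exactly in time $\mathrm{poly}(n,\log L)$, given comparisons for an arbitrary unknown $L$-Lipschitz submodular extension with the same minimum. The algorithm runs one online learner for each level of $f$, and the learner at the current level chooses the next move.

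## 1 Introduction

Submodular functions are one of the few broad classes of nonconvex functions that can be minimized globally in polynomial time. This is classical for set functions [GLS81], and it extends to continuous domains [Bac19, ALS20]. Up to a change of sign, continuous submodular functions are also the standard model of complementary goods [Top78]. In that setting one can usually observe a choice between two bundles, but not their numerical utilities.

It is therefore natural to ask whether submodular minimization needs values at all. Convex minimization does not [JNR12, SX26, RM26]. Cohen-Addad et al. [C+25] developed comparison algorithms for linear combinatorial problems and raised the same question for submodular objectives. Fox and Woodruff [FW26] answered it for symmetric set functions. We know of no earlier polynomial bound for general submodular functions, on either discrete or continuous domains.

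We settle the question on continuous domains. Our algorithms query fractional points, so they do not settle the version in which only sets may be compared.

### 1.1 Problem statement

Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. A function $f\colon[0,1]^n\to\mathbb R$ is *submodular* if, for all $x,y$,

$$f(x\vee y)+f(x\wedge y)\le f(x)+f(y).$$

It is *$L$-Lipschitz* if $|f(x)-f(y)|\le L\|x-y\|_\infty$ for all $x,y$.

**Problem 1 (Submodular minimization from comparisons).** Let $f$ be an unknown $L$-Lipschitz submodular function. The algorithm knows $n$, $L$ and $\varepsilon\in(0,L]$, and it repeats the following interaction.

1. The algorithm submits two points $x,y\in[0,1]^n$.
2. The oracle answers either $x\preceq y$ or $x\succ y$.

The goal is to output $\hat x$ with $f(\hat x)\le\min f+\varepsilon$.

The oracle is *exact* if it answers $x\preceq y$ precisely when $f(x)\le f(y)$. It is *$\delta$-accurate* if the answer $x\preceq y$ implies $f(x)\le f(y)+\delta$, and the answer $x\succ y$ implies $f(x)\ge f(y)-\delta$. A $\delta$-accurate oracle may be adversarial and inconsistent on near ties. An exact oracle is $\delta$-accurate for every $\delta>0$.

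One cannot solve Problem 1 by first recovering $f$, even up to an affine map. For example, all functions $\varphi(x_1+\dots+x_n)$ with $\varphi$ concave and strictly increasing are submodular, and they give identical answers. Local information does not replace the missing values either. A subgradient of the usual convex relaxation consists of increments of $f$ along a whole path from $\mathbf 0$ to $\mathbf 1$. These increments occur at different levels of $f$, so even their ratios are undetermined.

### 1.2 Our results

**Upper bound for Lipschitz functions.** Our main result is that Problem 1 is solvable in polynomial time.

**Theorem 1.** *Let $k=\lceil 3L/\varepsilon\rceil$. There is a deterministic algorithm for Problem 1 that, with an exact oracle:*

- *outputs $\hat x$ with $f(\hat x)\le\min f+\varepsilon$;*
- *makes $Q=O(n^8k^{12}\log(nk))$ comparisons and runs in time $\mathrm{poly}(n,k)$.*

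*The same holds with a $\delta$-accurate oracle, for some $\delta=\Theta\big(\varepsilon/(n^9k^{13})\big)$.*

We have not optimized the exponents. The tolerance for near ties gives a guarantee under random noise of unknown form.

**Corollary 2.** *Let $Q$ and $\delta$ be as in Theorem 1. Suppose that answers are independent and that, whenever $|f(x)-f(y)|>\delta$, the answer is correct with probability at least $1/2+\nu$ for a known $\nu>0$. Then $O(Q\nu^{-2}\log(Q/\beta))$ comparisons solve Problem 1 with probability at least $1-\beta$.*

We prove both statements in Section 2.2.

**Exact minimization.** When the minimum is attained at a vertex, the dependence on the numerical parameters becomes logarithmic.

**Theorem 3.** *Let $f$ be submodular and $L$-Lipschitz with $L\ge2$. Suppose that $f$ is integer-valued on $\{0,1\}^n$ and attains its minimum over $[0,1]^n$ at a vertex. With an exact oracle, a deterministic algorithm finds a minimizing vertex using $\mathrm{poly}(n)\log L$ comparisons and $\mathrm{poly}(n,\log L)$ time.*

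Every integer-valued submodular set function has such extensions, for instance its multilinear and Lovász extensions. The theorem assumes no knowledge of which extension the oracle uses, and no linearity in any coordinate. We prove it in Section 2.3.

**Lower bounds.** Neither polynomial dependence in Theorem 1 can be removed.

**Theorem 4.** *Let $\varepsilon\le L/100$. Any randomized algorithm that solves Problem 1 with probability at least $1/2$ makes $\Omega(n\log(L/\varepsilon)+L/\varepsilon)$ comparisons in the worst case, even with an exact oracle.*

The proof uses standard counting arguments and appears in Section 3.

### 1.3 Technical overview

**Paths and credits.** We cut the domain into pieces and traverse them along a monotone path. The following definition covers both of our applications.

**Definition 1 (Cell system).** A *cell system* consists of a point $o\in[0,1]^n$, a finite partially ordered set $P$ of *cells*, and vectors $d_c\in\mathbb R^n_{\ge0}$ for $c\in P$. We require that $o+\sum_c d_c\le\mathbf 1$ and that the vectors of incomparable cells have disjoint supports.

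A *state* is a vector $u\in[0,1]^P$ such that $u_c>0$ implies $u_a=1$ for all $a<c$. It represents the point

$$z(u)=o+\sum_c u_cd_c.$$

A cell $c$ is *finished* if $u_c=1$. It is *available* if it is unfinished and all $a<c$ are finished. An *ideal* is a down-closed set $I\subseteq P$, and the points $z(\mathbf 1_I)$ are the *corners*.

The main example is a grid, with one chain of cells for each coordinate. A *move* advances one available cell, and we credit the resulting change in $f$ to that cell. By submodularity, the total credit of an ideal $I$ along a complete path is at most $f(z(\mathbf 1_I))-f(o)$. To show that no corner is much better than the best point seen, it suffices to find paths on which every ideal has large average credit.

**One learner per level.** The credits are unknown, but their level-by-level decomposition is observable. For a threshold $\theta$, let $g^\theta_c$ be the number of times that moves in cell $c$ cross $\theta$ upward, minus the number of times they cross it downward. The credit of $c$ is $\int g^\theta_c\,d\theta$. We control every $g^\theta$ separately, so the unknown distances between levels do not matter. Each threshold has its own online learner, which proposes weights $w^\theta\in[0,1]^P$ and receives the loss vector $g^\theta$.

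**One path for all learners.** The regret argument needs $\langle g^\theta,w^\theta\rangle$ to be large for every $\theta$ on the same path. However, different learners may rank the cells in opposite orders.

Our rule is to advance the heaviest unfinished cell according to the learner at the *current level*. Fix $\theta$. Each upward crossing of $\theta$ then uses a cell that is at least as heavy under $w^\theta$ as any cell used later. In particular, it pays for the next downward crossing, whichever learner chooses that move.

To follow this rule, an upward move must stop where the next learner takes over. Bisection finds this point, and this is where continuity is needed. Downward moves can run to the end of their cell. This asymmetry keeps the number of moves and the number of distinct learners polynomial.

### 1.4 Related works

**Submodular minimization with values.** The credit inequality is Edmonds' greedy inequality [Edm70], in the form for continuous domains used by Bach [Bac19]. Bach obtains polynomial-time minimization from values. Axelrod, Liu and Sidford [ALS20] make the dependence on $n$ nearly linear. Hazan and Kale [HK12] apply online gradient descent [Zin03] to greedy vectors. Our proof of Theorem 3 accumulates constraints that minimizers must satisfy, a strategy familiar from strongly polynomial algorithms [IFF01, DVZ18]. Here the next constraint has to be selected by comparisons.

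**Submodular functions and comparisons.** Fox and Woodruff [FW26] find a nontrivial minimizer of a symmetric set function with $O(n^3)$ comparisons. Sho and Ito [SI26] minimize set functions from noisy comparisons with a linear or sigmoid transfer function. In their model the response probabilities determine differences of values, whereas our oracle carries no such information. Gao, Wan and Zhang [GWZ26] obtain ratio $1-1/e-\varepsilon$ for monotone maximization under matroid and knapsack constraints, also using thresholds generated by $f$ itself. Balcan, Vitercik and White [BVW16] study learning from comparisons.

**Families of learners.** Running many learners and choosing one action compatible with all of them is a known device in online learning, as in the swap-regret reduction of Blum and Mansour [BM07]. What is new here is to index the learners by levels of $f$ and to build a single path that serves them all.

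### 1.5 Future work

**Comparisons between sets only.** Adding an element to a set can jump over many levels whose learners disagree, and the move cannot be stopped halfway. We do not know whether polynomial time is achievable in that model.

**The optimal polynomial.** There is a large gap between Theorems 1 and 4. It would be interesting to know whether comparisons allow the nearly linear dependence on $n$ that values do.

## 2 Proofs of upper bound results

Section 2.1 gives an algorithm for arbitrary cell systems, and Sections 2.2 and 2.3 apply it. We begin with two standard facts. Fix a cell system with $N=|P|\ge1$ cells. The *increment* of a move from $u$ to $u'$ is $f(z(u'))-f(z(u))$. Write $u|_I$ for $u$ with its entries outside $I$ set to zero.

**Lemma 5 (Greedy inequality).** *Let $I$ be an ideal. A move from $u$ to $u'$ in a cell $c\in I$ has increment at most $f(z(u'|_I))-f(z(u|_I))$. Consequently, along any sequence of moves from $u=\mathbf 0$ to $u=\mathbf 1$, the increments of the moves in cells of $I$ sum to at most $f(z(\mathbf 1_I))-f(o)$.*

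*Proof.* Put $p=z(u|_I)$, $h=(u'_c-u_c)d_c$ and $h'=\sum_{a\notin I}u_ad_a$. Consider $a\notin I$ with $u_a>0$. We cannot have $a<c$, because $I$ is an ideal. We cannot have $c<a$, because $c$ is unfinished. Hence $h$ and $h'$ have disjoint supports. Submodularity applied to $p+h$ and $p+h'$ gives

$$f(p+h+h')-f(p+h')\le f(p+h)-f(p),$$

which is the first claim. Moves outside $I$ leave $u|_I$ unchanged, so the upper bounds telescope. ∎

The learners choose their weights from the polytope

$$K=\{w\in[0,1]^P:\ w_a\ge w_c\text{ whenever }a<c\},$$

which contains $\mathbf 1_I$ for every ideal $I$. For $\eta>0$ and $C\in\mathbb R^P$, define

$$w(C)=\operatorname*{argmin}_{w\in K}\Big(\langle C,w\rangle+\frac{\|w\|_2^2}{2\eta}\Big).$$

This is a convex quadratic program, so for rational data it can be solved exactly in polynomial time [KTK80].

**Lemma 6 (Regret).** *Let $g_1,\dots,g_T\in\mathbb R^P$ and $w_t=w(g_1+\dots+g_{t-1})$. For every ideal $I$,*

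$$\sum_t\langle g_t,\mathbf 1_I\rangle\ \ge\ \sum_t\langle g_t,w_t\rangle-\frac N{2\eta}-\frac\eta2\sum_t\|g_t\|_2^2 .$$

*Proof.* Let $\Phi(C)$ be the minimum value in the definition of $w(C)$. By strong convexity, the objective at any $w\in K$ is at least $\Phi(C)+\|w-w(C)\|_2^2/(2\eta)$. Add $\langle g,w\rangle$ and minimize over $w$ to obtain

$$\Phi(C+g)\ge\Phi(C)+\langle g,w(C)\rangle-\tfrac\eta2\|g\|_2^2.$$

Sum this over the rounds, and use $\Phi(0)=0$ and $\Phi(C)\le\langle C,\mathbf 1_I\rangle+N/(2\eta)$. ∎

### 2.1 A general algorithm for cell systems

For an integer $m\ge1$, set

$$T=9N^3m^2,\qquad \eta=\frac1{9N^2m},\qquad B=NT+1 .$$

**Theorem 7.** *Let $f$ be submodular and $L$-Lipschitz, and let the oracle be $\delta$-accurate with $0<\delta\le L$. Let $f_*$ and $f_*+R$ be the smallest and largest values of $f$ at a corner. Algorithm 1 outputs the point $\hat x$ of some state, with*

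$$f(\hat x)\le f_*+\frac{\min\{L,\,2NR\}}m+4NB^2\delta .$$

*It makes $O(B^2\log(BL/\delta))$ comparisons. Its running time is polynomial in $B$, $\log(2L/\delta)$ and the encoding length of the cell system.*

The algorithm keeps a list of points, arranged from bottom to top. Its *entries* are distinct objects even when their points coincide. A *slot* is the space between two consecutive entries, or the space beyond either end of the list. Each slot $\gamma$ has a counter $C_\gamma\in\mathbb Z^P$. Inserting an entry splits a slot in two, and both parts inherit its counter.

> **Algorithm 1.** Start with the single entry $r_0=o$ and zero counters. Perform $T$ rounds, each consisting of steps 1–3.
>
> 1. Set $u=\mathbf 0$, and place a pointer $r$ at $r_0$.
> 2. While some cell is unfinished, do (a) and then one of (b) or (c).
>
>    **(a) Choose a cell.** Let $\gamma$ be the slot directly above $r$, and let $r^+$ be the entry directly above $r$, if there is one. Choose an available cell $c$ whose weight under $w(C_\gamma)$ is largest among all unfinished cells. Let $y(\alpha)$ be the point of the state obtained from $u$ by setting $u_c=\alpha$.
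>
>    **(b) Partial move.** Suppose that $r^+$ exists and the oracle answers $y(1)\succ r^+$. Start from the interval $[u_c,1]$ and bisect $\lceil\log_2(L/\delta)\rceil$ times. At a midpoint $\alpha$, keep the upper half if $y(\alpha)\preceq r^+$, and keep the lower half otherwise. Set $u_c$ to the final left endpoint, and move the pointer to $r^+$.
>
>    **(c) Full move.** Otherwise, set $u_c=1$ and insert $y(1)$ into the list. If $y(1)\succ r$, insert it directly above $r$. If not, use binary search to find a slot below $r$ whose upper entry $q$ has $y(1)\preceq q$ and whose lower entry $p$, if any, has $y(1)\succ p$. Insert it there. Move the pointer to the new entry.
>
> 3. For each slot $\gamma$ and cell $c$, count the moves of this round in $c$ that took the pointer upward across $\gamma$, and subtract the number that took it downward across $\gamma$. Add the result to coordinate $c$ of $C_\gamma$.
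>
> Output the bottom entry $\hat x$.

The cell in step (a) exists. Indeed, take a minimal cell among the unfinished cells of largest weight. Any unfinished cell below it would be at least as heavy, by the definition of $K$, so it is available.

Each round has exactly $N$ full moves, so the list never has more than $B$ entries. Each partial move raises the pointer by one entry, even if it leaves $u$ unchanged. Fewer than $B$ partial moves can therefore occur in a row, and **each round has at most $NB$ moves**, whatever the oracle answers.

For the analysis, regard every move as a move of the pointer in the *final* list. We first attach numerical values to its entries. The algorithm never uses them. Put

$$v(r)=\max\{f(p):p\text{ is an entry at or below }r\},\qquad \delta'=(B+2)\delta .$$

Then $v$ is nondecreasing along the list, and $v(\hat x)=f(\hat x)$.

**Lemma 8 (The pointer tracks the value).** *Every entry satisfies $0\le v(r)-f(r)\le(B-1)\delta$. At the start of a round and after every move,*

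$$f(r)-2\delta\le f(z(u))\le v(r)+\delta. \tag{2.1}$$

*Hence a move that takes the pointer from $r$ to $r'$ has increment within $\delta'$ of $v(r')-v(r)$.*

*Proof.* When an entry is inserted, it has been compared with each of its neighbors. So $f(p)\le f(q)+\delta$ whenever $p$ is directly below $q$. This gives the first claim.

At the start of a round and after a full move, $z(u)$ is the point of $r$, so (2.1) holds. Consider a partial move whose bisection ends with the interval $[\alpha,\alpha']$. The oracle answered $y(\alpha')\succ r^+$. Also $|f(y(\alpha))-f(y(\alpha'))|\le\delta$, since $\|d_c\|_\infty\le1$. Thus $f(y(\alpha))\ge f(r^+)-2\delta$.

For the upper bound, either the oracle answered $y(\alpha)\preceq r^+$, or $y(\alpha)$ is the point before the move. In the second case, induction gives $f(y(\alpha))\le v(r)+\delta$. In both cases $f(y(\alpha))\le v(r^+)+\delta$.

It follows that $f(z(u))-v(r)$ always lies in $[-(B+1)\delta,\delta]$, an interval of length $\delta'$. This gives the last claim. ∎

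For a slot $\gamma$ of the final list, let $g_t^\gamma\in\mathbb Z^P$ count the signed crossings of $\gamma$ in round $t$, as in step 3. Let $b_\gamma=1$ if $\gamma$ lies below $r_0$, and let $b_\gamma=0$ otherwise. The next lemma is the central step.

**Lemma 9 (A bound for every level).** *For every slot $\gamma$ of the final list and every ideal $I$,*

$$\frac1T\sum_{t=1}^T\langle g_t^\gamma,\mathbf 1_I\rangle\ge-b_\gamma-\frac1m .$$

*Proof.* At any moment, exactly one current slot contains $\gamma$. Call it the *ancestor* of $\gamma$. By the end of a round, both pointer positions of each of its moves are in the list. Such a move therefore crosses $\gamma$ if and only if it crosses the ancestor at the end of that round. Counters are inherited, so throughout round $t$ the ancestor has counter $g_1^\gamma+\dots+g_{t-1}^\gamma$. Let $w_t$ be the corresponding weight vector.

Suppose that a move of round $t$ in cell $c$ crosses $\gamma$ upward. An upward move ends either at $r^+$ or at a new entry directly above $r$. So the slot consulted in step (a) was the ancestor of $\gamma$, and $c$ had the largest $w_t$-weight among the unfinished cells. Every later move of the round uses one of those cells. Its cell therefore has $w_t$-weight at most that of $c$.

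Crossings of $\gamma$ alternate in direction. Pair each downward crossing with the upward crossing just before it. Each pair contributes a nonnegative amount to $\langle g_t^\gamma,w_t\rangle$, and so does an unpaired upward crossing. A downward crossing is unpaired only if it is the first crossing of the round, which requires $b_\gamma=1$. It contributes at least $-1$. Hence

$$\langle g_t^\gamma,w_t\rangle\ge-b_\gamma .$$

Only full moves go downward. A round therefore has at most $N$ downward and $N+1$ upward crossings of $\gamma$, and $\|g_t^\gamma\|_2\le\|g_t^\gamma\|_1\le3N$. The claim now follows from Lemma 6, because

$$\frac N{2\eta}+\frac\eta2\cdot9N^2T=\frac T{2m}+\frac T{2m}=\frac Tm .$$

∎

We also need to know that the paths do not climb far above the corners. Let $H$ be the largest value of $f$ at an entry.

**Lemma 10 (Height).** *We have $H\le f(o)+N(R+\delta')$.*

*Proof.* At any moment in a round, $f(z(u))-f(o)$ is the sum of the increments so far. We show that the moves in any one cell $c$ contribute at most $R+\delta'$. Assume that there has been at least one such move.

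Let $J=\{a:a<c\}$, and apply the first part of Lemma 5 with the ideal $J\cup\{c\}$. All of $J$ is finished whenever $c$ is advanced. If $c$ is finished, the bounds telescope to

$$f(z(\mathbf 1_{J\cup\{c\}}))-f(z(\mathbf 1_J))\le R.$$

If $c$ is unfinished, its latest move was partial. Use the notation $y$, $r^+$ of that move, and let $y(\alpha)$ be the point where it ended. Append a hypothetical move from $y(\alpha)$ to $y(1)$. With this move included, the increments sum to at most $R$ as before. By the answer $y(1)\succ r^+$ and Lemma 8, the appended increment is at least

$$(f(r^+)-\delta)-(v(r^+)+\delta)\ge-\delta'.$$

Removing it gives the bound $R+\delta'$. ∎

*Proof of Theorem 7.* For a slot $\gamma$ with lower entry $p$ and upper entry $q$ in the final list, put $\lambda_\gamma=v(q)-v(p)\ge0$. The sums below range over these slots. We have

$$\sum_\gamma\lambda_\gamma=H-f(\hat x),\qquad \sum_\gamma\lambda_\gamma b_\gamma=v(r_0)-f(\hat x)\le f(o)-f(\hat x)+\delta' .$$

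Choose an ideal $I$ with $f(z(\mathbf 1_I))=f_*$. The quantity $\sum_\gamma\lambda_\gamma\langle g_t^\gamma,\mathbf 1_I\rangle$ is the sum of $v(r')-v(r)$ over the moves of round $t$ in cells of $I$. By Lemmas 5 and 8,

$$\sum_\gamma\lambda_\gamma\langle g_t^\gamma,\mathbf 1_I\rangle\le f_*-f(o)+NB\delta' .$$

Average over $t$ and apply Lemma 9 to each slot. This gives

$$f(\hat x)-f(o)-\delta'-\frac{H-f(\hat x)}m\le f_*-f(o)+NB\delta',$$

or equivalently

$$f(\hat x)\le f_*+\frac{H-f(\hat x)}m+(NB+1)\delta' . \tag{2.2}$$

We may assume $f(\hat x)\ge f_*$, since otherwise the error bound is immediate. The Lipschitz condition gives $H-f(\hat x)\le L$. Since $o$ is a corner, Lemma 10 gives $H-f(\hat x)\le2NR+N\delta'$. Substitute these into (2.2). The error bound follows from $(NB+N+1)(B+2)\le4NB^2$.

There are at most $TNB\le B^2$ moves, and each uses $O(\log(BL/\delta))$ comparisons. Counter coordinates are integers of magnitude at most $3NT$. Each move adds at most $\lceil\log_2(L/\delta)\rceil$ binary digits to one coordinate of $u$. All numbers thus have polynomial length, which gives the running time. ∎

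### 2.2 Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Take $o=\mathbf 0$. For each coordinate $i$, take a chain of $k$ cells, each with vector $e_i/k$. Cells in different chains are incomparable. Then $N=nk$, and the corners form the grid $\{0,1/k,\dots,1\}^n$. Hence $f_*\le\min f+L/k$.

Apply Theorem 7 with $m=k$ and $\delta=\varepsilon/(12NB^2)$. We obtain

$$f(\hat x)\le\min f+\frac Lk+\frac Lk+\frac\varepsilon3\le\min f+\varepsilon .$$

Since $B=9n^4k^6+1$, the bounds on $Q$, $\delta$ and the running time follow. ∎

*Proof of Corollary 2.* Replace each comparison by the majority of $O(\nu^{-2}\log(Q/\beta))$ repetitions. If the two values differ by more than $\delta$, Hoeffding's inequality shows that the majority is wrong with probability at most $\beta/Q$. Otherwise both answers are $\delta$-accurate. The algorithm makes at most $Q$ comparisons whatever the answers are, so a union bound completes the proof. ∎

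### 2.3 Proof of Theorem 3

Give every point two dummy coordinates, $x_0=0$ and $x_{n+1}=1$, and put $M=(n+2)^2$. We maintain a set of constraints $x_i\le x_j$ with $0\le i,j\le n+1$, initially empty. Let $\mathcal L$ be the set of vertices that satisfy them, and let

$$\mathcal L_{ij}=\{x\in\mathcal L:\ x_i=1,\ x_j=0\}.$$

Each nonempty $\mathcal L_{ij}$ is the set of corners of a cell system with at most $n$ cells. To construct it, draw an arc $a\to a'$ for each constraint $x_a\le x_{a'}$.

- Coordinates reachable from $i$ or $n+1$ are forced to be $1$. Coordinates that can reach $j$ or $0$ are forced to be $0$. The set $\mathcal L_{ij}$ is nonempty exactly when no coordinate is forced both ways.
- The point $o$ is the indicator of the coordinates forced to be $1$.
- The cells are the strongly connected components of the unforced coordinates, and $d_c$ is the indicator of $c$. For distinct components, $c<c'$ if $c$ is reachable from $c'$.

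Run Algorithm 1 on this system with $m=8nM$ and $\delta=1/(16MNB^2)$, and call the output $x^{ij}$. If there are no cells, let $x^{ij}=o$. The point $x^{ij}$ may be fractional, but $x^{ij}_i=1$ and $x^{ij}_j=0$.

**Lemma 11.** *Suppose that $\mathcal L$ contains a minimizer of $f$ and that $f$ is not constant on $\mathcal L$. Among the pairs with $\mathcal L_{ij}\ne\emptyset$, let $(i,j)$ maximize $f(x^{ij})$. Then $\mathcal L_{ij}$ contains no minimizer.*

*Proof.* Subtract a constant so that $\min f=0$. Let $y$ maximize $f$ over $\mathcal L$, and put $D=f(y)$. Integrality gives $D\ge1$.

If $y_a=1$ and $y_{a'}=0$, then $\mathcal L_{aa'}$ contains $y$, so $x^{aa'}$ is defined. We claim that

$$y=\bigvee_{a:\,y_a=1}\ \bigwedge_{a':\,y_{a'}=0}x^{aa'} .$$

The dummy coordinates make both index sets nonempty. If $y_\ell=1$, the meet with $a=\ell$ has $\ell$-th coordinate $1$. If $y_\ell=0$, every meet includes the term $a'=\ell$ and so has $\ell$-th coordinate $0$. This proves the identity.

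Because $f$ is nonnegative on the whole cube, submodularity bounds both $f(x\vee x')$ and $f(x\wedge x')$ by $f(x)+f(x')$. The identity has at most $M$ terms, so $f(x^{ij})\ge D/M$.

On the other hand, the corner range of the system for $\mathcal L_{ij}$ is at most $D$. Theorem 7 gives

$$f(x^{ij})\le\min_{\mathcal L_{ij}}f+\frac D{4M}+\frac1{4M}\le\min_{\mathcal L_{ij}}f+\frac D{2M}.$$

Hence $\min_{\mathcal L_{ij}}f\ge D/(2M)>0$. ∎

*Proof of Theorem 3.* Repeat the following steps while $\mathcal L$ is nonempty.

1. Record the least vertex of $\mathcal L$.
2. Compute $x^{ij}$ for every pair with $\mathcal L_{ij}\ne\emptyset$. Such a pair exists, since $\mathcal L_{n+1,0}=\mathcal L$.
3. Use comparisons to select a pair maximizing $f(x^{ij})$. Add the constraint $x_i\le x_j$, which removes exactly $\mathcal L_{ij}$ from $\mathcal L$.

Finally, output the best recorded vertex.

Every iteration adds a new constraint, so there are at most $M$ iterations. Initially $\mathcal L$ contains a minimizer, and at the end it is empty. Consider the first iteration that removes a minimizer. By Lemma 11, $f$ is constant on $\mathcal L$ at the start of that iteration. The vertex recorded then is a minimizer.

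There are at most $M^2$ calls to Algorithm 1. In each call, $B$ and $1/\delta$ are polynomial in $n$, which gives the stated bounds. ∎

## 3 Proofs of lower bound results

*Proof of Theorem 4.* We give two distributions on separable functions, which are submodular. By averaging over the random bits, it suffices in each case to consider a deterministic algorithm that makes at most $Q$ comparisons and succeeds with probability at least $1/2$.

**Dependence on the dimension.** Choose $y$ uniformly from $[0,1]^n$, and let $f(x)=(L/n)\|x-y\|_1$. This function is $L$-Lipschitz. A fixed output succeeds only when $y$ lies in an $\ell_1$ ball of radius $n\varepsilon/L$. That ball has volume

$$\frac{(2n\varepsilon/L)^n}{n!}\le\Big(\frac{2e\varepsilon}L\Big)^n .$$

The algorithm has at most $2^Q$ possible outputs. Therefore $Q\ge n\log_2\big(L/(2e\varepsilon)\big)-1$.

**Dependence on the accuracy.** Let $J=\lfloor L/(4\varepsilon)\rfloor$. Choose $j$ uniformly from $\{1,\dots,J\}$, and let

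$$f_j(x)=\min\big\{0,\ |Lx_1-(4j-2)\varepsilon|-2\varepsilon\big\}.$$

These functions are $L$-Lipschitz, have minimum $-2\varepsilon$, and are nonzero on pairwise disjoint slabs. Run the algorithm on the zero function. Its queries and its output meet at most $2Q+1$ slabs. For every other $j$, its run on $f_j$ is identical and its error is $2\varepsilon$. Therefore $2Q+1\ge J/2$.

The larger of the two lower bounds is $\Omega(n\log(L/\varepsilon)+L/\varepsilon)$. ∎
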